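\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\UU}{\mathbb U}
\newcommand{\VV}{\mathbb V}
\newcommand{\fH}{\mathfrak H}
\newcommand{\ra}{\rightarrow}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\oM}{\overline{\mathcal M}}
\DeclareMathOperator{\Ker}{Ker}
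\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Dihedral coverings and the Siegel space]{Dihedral coverings of genus 2 curves and local uniformization by the Siegel space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange and Ortega showed that the Prym map for non-cyclic \'etale triple covers of genus 2 curves extends to a finite map of degree 10 onto $\cA_2$. We show that this is the first member of an infinite series. For every $d\ge 3$, dihedral covers of order $2d$ give a local isomorphism from the Teichm\"uller space of genus 2 to the Siegel space $\fH_2$. Apart from the Torelli map in genus 2, no other irreducible local system with finite monodromy on a pointed curve of genus at least 2 has a period map which is everywhere a local isomorphism. We compute the volume of the resulting locally symmetric metrics and show that their holonomy is dense in $\Sp_4(\RR)$ unless $d=3,4,6$. For odd $d$ the Prym map extends to a finite morphism, which is birational onto its image if $d\ge5$.
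\end{abstract}

\maketitle

\section{Introduction}

Let $Z\ra X$ be a connected Galois cover with group $G$ of a smooth complex projective curve of genus $g$, branched at $n\ge 0$ points. An irreducible representation $V$ of $G$ singles out a piece
$$
W(V)=(H^1(Z,\CC)\otimes V)^G
$$
of the Hodge structure of $Z$. Letting the cover vary, we obtain a period map
$$
p_V:\cT_{g,n}\ra\cD(V)
$$
from Teichm\"uller space to a classical bounded symmetric domain (see Section 2). If $p_V$ is a local isomorphism, then a finite \'etale cover of $\cM_{g,n}$ inherits a locally symmetric metric. For suitable cyclic covers of $\PP^1$ this happens with $\cD(V)$ a ball. This fact underlies the work of Deligne and Mostow \cite{dm} and Thurston \cite{th}.

For domains of higher rank the classical example is the Torelli map in genus 2. Lange and Ortega \cite{lo1,lo2} found a second dominant map from a cover of $\cM_2$ to $\cA_2$, the Prym map of non-cyclic \'etale triple covers. They proved that it extends to a finite surjective morphism of degree 10. The purpose of this paper is to find all period maps with $g\ge2$ which are local isomorphisms, and to study the corresponding Prym maps.

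The examples are as follows. Write a curve $X$ of genus 2 as $y^2=F(x)q(x)$ with $\deg F=4$ and $\deg q=2$, and let $\pi:E\ra\PP^1$ be the double cover $w^2=F(x)$. A line bundle $M\in\Pic^0(E)$ of order $d\ge3$ defines a local system $\LL_M$ of rank 1. The local monodromies of $\pi_*\LL_M$ are reflections, so its pull-back to $X$ is unramified. We denote this pull-back by $\UU_M$ and call it a {\it dihedral system of elliptic type}. Its monodromy group is the dihedral group $D_d$ of order $2d$, and its period domain is the Siegel upper half space $\fH_2$.\\

\noindent
{\bf Theorem 1.} {\it Suppose $g\ge2$. Then $p_V$ is a local isomorphism at every point if and only if $g=2$, $n=0$ and the local system defined by $V$ is either trivial or a dihedral system of elliptic type.}\\

So for every $d\ge3$ the moduli space $\cN_d$ of pairs $(X,\UU_M)$ with $M$ of order $d$ is locally isometric to $\fH_2$, as an orbifold. The next theorem describes these structures. Here $\mu$ is the M\"obius function, and $\epsilon(e)$ is 1 for odd $e$ and 0 for even $e$.\\

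\noindent
{\bf Theorem 2.} {\it For $d\ge3$ we have
$$
\frac{\vol(\cN_d)}{\vol(\cA_2)}=\frac{15}{8}\sum_{e\mid d}\mu(d/e)\Big(e^2+\frac{3\,\epsilon(e)}{e^2}\Big).
$$
The monodromy group of $W(\UU_M)$ is discrete in $\Sp_4(\RR)$ for $d=3,4,6$, and dense for all other $d$.}\\

For an odd prime $d$ the ratio is $15(d^2-1)(d^2-3)/8d^2$. Its first values are $10$, $198/5$ and $4140/49$. The first of them is the degree found by Lange and Ortega.

Now let $d\geq 3$ be odd, and let $\cR_d$ be the moduli space of \'etale covers $f:Y\ra X$ of degree $d$ with monodromy group $D_d$, where $X$ has genus 2. The Prym variety $P(f)=(\Ker\Nm_f)^0$ has dimension $d-1$ and a polarization of type $\delta=(1,\dots,1,d,d)$. Let $\widetilde\cR_d$ be the open subset of the compactification by admissible covers on which $P(f)$ is an abelian variety.\\

\noindent
{\bf Theorem 3.} {\it For odd $d\geq 3$ the Prym map extends to a finite morphism $Pr:\widetilde\cR_d\ra\cA_{d-1}^{\delta}$, whose differential is injective at every smooth cover. For $d\ge5$ it is birational onto its image.}\\

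All three theorems start from one observation. The projectivized cotangent space of $\cM_2$ at $X$ is the plane of binary quadrics, and the codifferential of the period map of $\UU_M$ is described by a Poncelet conic in this plane. The conic is always smooth, which gives the local isomorphism. Two such conics determine their four common tangents, which leads to the Torelli theorem.

Prym maps in genus 2 have been studied for abelian Galois groups in \cite{ag,bo,bs,bnos}, and the triple covers are related to spin curves in \cite{lo3}. Curves with real multiplication were constructed from isogenies of elliptic curves by Mestre \cite{me}, and from more general covers by Ellenberg \cite{el}. Veech \cite{ve} and Ghazouani and Pirio \cite{gp} used rank 1 local systems on elliptic curves to obtain structures modelled on a ball. The degree 10 was recovered from Hodge integrals by Len, Molcho and Nabijou \cite{lmn}, and our volume is also computed as a Hodge integral. The proof of birationality uses infinitesimal variations of Hodge structure \cite{cggh}. Landesman, Litt and Sawin \cite{lls} apply this method to local systems of rank $r$ when $g\ge 2r+2$, which excludes genus 2. We do not classify the local isomorphisms for $g\le1$ (see Remark \ref{genusone}), and we do not claim that $Pr$ is injective at every point.

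Section 2 collects the known results which we use. In Section 3 we introduce the Poncelet conics, and in Section 4 we prove Theorem 1. The two assertions of Theorem 2 are proved in Sections 5 and 6. Sections 7 and 8 contain the proof of Theorem 3.

\section{Admissible $G$-covers and period maps}

In this section we fix the notation and state four standard facts. For admissible $G$-covers see \cite{acv} and \cite{acg}. Differentials and canonical classes always refer to the moduli stacks, degrees and volumes to the coarse spaces. Divisor classes have rational coefficients.

Let $Z\ra X$ be a connected $G$-cover of smooth curves with branch divisor $\Sigma=x_1+\dots+x_n$ and local monodromies $h_1,\dots,h_n$. A representation $V$ of dimension $r$ defines a local system $\VV$ on $X\setminus\Sigma$, and $W(V)=H^1(X,j_*\VV)$, where $j$ is the inclusion. We also write $W(\VV)$. The $(1,0)$-part
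$$
A(V)=(H^0(Z,\omega_Z)\otimes V)^G
$$
is the space of square integrable holomorphic 1-forms on $X\setminus\Sigma$ with values in $\VV$.

For $h\in G$, write the eigenvalues of $h$ on $V$ which differ from 1 as $e^{2\pi i\theta}$ with $0<\theta<1$. Let $k(h)$ be their number, counted with multiplicity, and put
$$
c(h):=\sum\theta(1-\theta).
$$
Suppose $V$ is irreducible and non-trivial. With the appropriate orientation of the $h_i$, the formula of Chevalley and Weil reads
\begin{equation}\label{cw}
\begin{aligned}
a&:=\dim A(V)=r(g-1)+\textstyle\sum\theta,\\
b&:=\dim A(V^\vee)=r(g-1)+\textstyle\sum(1-\theta),
\end{aligned}
\end{equation}
where $\theta$ runs through the exponents of all the $h_i$. For the trivial representation, $a=b=g$.

The period domain $\cD(V)$ and its cotangent space depend on the type of the irreducible representation $V$:
$$
\begin{array}{l|l|l}
\mbox{type of } V&\cD(V)&\mbox{cotangent space}\\ \hline
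\mbox{real}&\Sp_{2a}(\RR)/U(a)&\Sym^2A(V)\\
\mbox{quaternionic}&SO^*(2a)/U(a)&\bigwedge^2A(V)\\
\mbox{complex}&U(a,b)/(U(a)\times U(b))&A(V)\otimes A(V^\vee)
\end{array}
$$
In each case the codifferential of $p_V$ is induced by the contraction
\begin{equation}\label{mult}
m:A(V)\otimes A(V^\vee)\ra H^0(X,\omega_X^2(\Sigma)).
\end{equation}
This follows by taking $G$-invariants in the codifferential of the Torelli map of $Z$; see also \cite[Section 5]{ll}.

The spaces $A(V)$ form a vector bundle on the stack of admissible $G$-covers. Its first Chern class is
\begin{equation}\label{grr}
c_1(A(V))=r\lambda+\frac12\sum_ic(h_i)\psi_i-\frac12\sum_\Delta c(h_\Delta)\,\Delta .
\end{equation}
Here $\lambda$ and $\psi_i$ are pulled back from $\oM_{g,n}$. The last sum runs over the boundary components $\Delta$, each taken with its multiplicity in the pull-back of the boundary of $\oM_{g,n}$, and $h_\Delta$ is the monodromy at the corresponding node. This is the degree 1 part of the Grothendieck--Riemann--Roch formula for $G$-covers (see \cite{ch} for cyclic groups and \cite{ts,zh,jk} in general).

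Finally, let $Z\ra T$ be a connected admissible $G$-cover of a nodal curve, and suppose $V^G=0$. The weight 0 part of $H^1(Z)$ is the first cohomology group of the dual graph of $Z$. Tensoring the cochain complex of this graph with $V$ and taking invariants, we see that the weight 0 part of $W(V)$ has dimension
\begin{equation}\label{toric}
\sum_{x}\dim V^{h_x}-\sum_{T'}\dim V^{G_{T'}}.
\end{equation}
Here $x$ runs through the nodes and $T'$ through the components of $T$, and $G_{T'}$ is the monodromy group over $T'$. If \eqref{toric} vanishes, then $W(V)$ is the direct sum of the Hodge structures $H^1(T',j_*\VV)$.

\section{Dihedral covers and Poncelet conics}

In this section $X$ has genus 2 and $\VV$ is an irreducible local system on $X$ of rank 2 and real type, with finite monodromy. Its monodromy group is a non-abelian finite subgroup of $O(2)$, hence equal to $D_d$ for some $d\ge3$.

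The character $\det\VV$ defines an \'etale double cover $\nu:D\ra X$, with involution $\sigma$. Such a cover corresponds to a partition of the six branch points of $X\ra\PP^1$ into the zeros $e_1,\dots,e_4$ of a quartic $F$ and the zeros $u,v$ of a quadric $q$. We get a diagram of double covers
\begin{equation}\label{diag}
\xymatrix{
&D\ar[dl]_{\varpi}\ar[d]^{\nu}\ar[dr]&\\
E\ar[dr]_{\pi}&X\ar[d]&R\ar[dl]\\
&\PP^1&
}
\end{equation}
in which $E$ is branched at the $e_i$, and $R\simeq\PP^1$ is branched at $u,v$. In particular $D$ is hyperelliptic of genus 3. The involution $\sigma$ induces the covering involution $\iota$ of $E$, and it acts on the coordinate $\xi=\sqrt{(x-u)/(x-v)}$ of $R$ by $\xi\mapsto-\xi$.

We have $\VV=\nu_*\LL_\eta$ for a line bundle $\eta$ of order $d$ on $D$. Comparing determinants gives $\Nm_\nu\eta=\cO_X$. By \cite{mu}, the kernel of $\Nm_\nu$ has two components, namely
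$$
\varpi^*\Pic^0(E)\qquad\mbox{and}\qquad\{\cO_D(z-\sigma z)\mid z\in D\}.
$$
The map $\varpi^*$ is injective, because $\varpi$ is ramified. If $\eta=\varpi^*M$, then $\VV=\UU_M$. For odd $d$ this is always the case.

We have $A(\VV)=H^0(D,\omega_D\otimes\eta)$, which has dimension 2, and $H^0(X,\omega_X^2)=H^0(\PP^1,\cO(2))$. The invariant quadratic form on $\VV$ is the norm. So the codifferential is
\begin{equation}\label{codiff}
m:\Sym^2H^0(\omega_D\otimes\eta)\ra H^0(\PP^1,\cO(2)),\qquad s\cdot s'\mapsto s\,\sigma^*s'+s'\,\sigma^*s.
\end{equation}

\begin{prop}\label{iso}
The map \eqref{codiff} is an isomorphism if and only if $\VV$ is of elliptic type.
\end{prop}

\begin{proof}
Both spaces have dimension 3. Suppose $\eta=\varpi^*M$, and put $H=\pi^*\cO(1)$. Then $\omega_D=\varpi^*H$ and $\varpi_*\cO_D=\cO_E\oplus H^{-1}$. Since $M$ is non-trivial,
$$
H^0(D,\omega_D\otimes\eta)=H^0(E,H\otimes M).
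$$
The involution $\iota$ identifies this space with $H^0(E,H\otimes M^{-1})$. Thus \eqref{codiff} is the restriction to the symmetric tensors of the multiplication map
$$
H^0(H\otimes M)\otimes H^0(H\otimes M^{-1})\ra H^0(H^2).
$$
By the base point free pencil trick, the kernel of this map is $H^0(M^{-2})$. It vanishes, since $d\ge3$.

Now suppose $\eta=\cO_D(z-\sigma z)$. Since $\omega_D$ is twice the hyperelliptic pencil, $|\omega_D\otimes\eta|$ is the hyperelliptic pencil plus two base points. Hence $H^0(\omega_D\otimes\eta)$ has a basis $s,\xi s$, and
$$
m(s\cdot\xi s)=(\xi+\sigma^*\xi)\,s\,\sigma^*s=0.\qedhere
$$
\end{proof}

Identify the projectivized cotangent space $|\cO_{\PP^1}(2)|$ with $\Sym^2\PP^1$. By Proposition \ref{iso}, the image of the tensors of rank 1,
$$
Q_M:=\{\pi(z)+\pi(z')\mid z+z'\in|H\otimes M|\}\subset\Sym^2\PP^1,
$$
is a smooth conic, parametrized bijectively by $|H\otimes M|$. These are the conics of Poncelet's closure theorem \cite{gh}. Consider the four lines
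$$
\ell_i:=\{e_i+x\mid x\in\PP^1\},
$$
no three of which are concurrent. Take the point $o$ over $e_1$ as the origin of $E$, and write $M=\cO_E(\alpha-o)$.

\begin{lem}\label{tangent}
The conic $Q_M$ is tangent to $\ell_1,\dots,\ell_4$. It touches $\ell_1$ at the point $e_1+\pi(\alpha)$. In particular $Q_M=Q_{M'}$ only if $M'=M^{\pm1}$.
\end{lem}

\begin{proof}
There is one point of $E$ over $e_i$, and exactly one divisor of $|H\otimes M|$ contains it. So $Q_M\cap\ell_i$ is a single point. For $i=1$ the divisor is $o+\alpha$.
\end{proof}

For the study of degenerations we pass to $\PP^1$. Let $\varepsilon$ be the local system of order 2 defined by $R\ra\PP^1$, and put
$$
\VV_M:=\pi_*\LL_M\otimes\varepsilon .
$$
Its local monodromy is a reflection at each $e_i$, and $-1$ at $u$ and $v$. The direct image of $\UU_M$ on $\PP^1$ is $\pi_*\LL_M\oplus\VV_M$. Since $H^1(E,\LL_M)=0$, we get
\begin{equation}\label{down}
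W(\UU_M)=W(\VV_M).
\end{equation}
The system $\VV_M$ comes from a representation of $D_d\times\ZZ/2\ZZ$, so Section 2 applies to it.

Denote by $\Delta_I$ the boundary divisor of $\oM_{0,6}$ which separates the points in $I$ from the others, writing $i$ for $e_i$. The monodromy of $\VV_M$ at the node is given by the following table.
\begin{equation}\label{table}
\begin{array}{l|l|l}
\mbox{divisor}&\mbox{monodromy } h&c(h)\\ \hline
\Delta_{iu},\ \Delta_{iv},\ \Delta_{iuv}&\mbox{reflection}&1/4\\
\Delta_{uv}&\mbox{identity}&0\\
\Delta_{ij}&\mbox{rotation by } 2\pi t&2t(1-t)\\
\Delta_{iju}&\mbox{rotation by } 2\pi t+\pi&1/2-2t^2
\end{array}
\end{equation}
Here $t\in[0,\frac12]$ is defined by the condition that $\LL_M$ has monodromy $e^{\pm2\pi it}$ along the vanishing cycle of $E$.

\begin{rem}\label{genusone}
The proof of Proposition \ref{iso} also gives examples in genus 1. Let $\LL$ be a local system of rank 1 and finite order on a curve of genus 1 with four punctures. Suppose that all local monodromies are $-1$ and that $\LL^2$ is non-trivial. Then $A(\LL)=H^0(L)$ and $A(\LL^\vee)=H^0(L')$ for line bundles $L,L'$ of degree 2 which differ by the flat bundle $\LL^{2}$. So \eqref{mult} is an isomorphism. Hence the period map from $\cT_{1,4}$ to $U(2,2)/(U(2)\times U(2))$ is everywhere a local isomorphism.
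\end{rem}

\section{Period maps which are local isomorphisms}

In this section we prove Theorem 1. The period map of a dihedral system of elliptic type is a local isomorphism by Proposition \ref{iso}. For the trivial system in genus 2 this is the isomorphism $\Sym^2H^0(\omega_X)\simeq H^0(\omega_X^2)$.

Conversely, suppose that $g\ge2$ and that $p_V$ is everywhere a local isomorphism. Then
\begin{equation}\label{dim}
\dim\cD(V)=3g-3+n .
\end{equation}
Moreover $k(h_i)\ge1$ for all $i$, since otherwise no differential in the image of \eqref{mult} has a pole at $x_i$.

Let $\cH$ be the component of the stack of smooth $G$-covers containing the given cover. Its cotangent bundle is isomorphic to $\Sym^2A(V)$, $\bigwedge^2A(V)$ or $A(V)\otimes A(V^\vee)$. Put $N=a+1$, $a-1$ or $a+b$ respectively. By \eqref{grr}, the bundles $A(V)$ and $A(V^\vee)$ have the same first Chern class. The map $\cH\ra\cM_{g,n}$ is \'etale, and $\cM_{g,n}$ has canonical class $13\lambda+\sum\psi_i$. Hence
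\begin{equation}\label{can}
13\lambda+\sum_i\psi_i=N\Big(r\lambda+\frac12\sum_ic(h_i)\psi_i\Big)
\end{equation}
on $\cH$. Pushing forward, we see that \eqref{can} holds in $\Pic(\cM_{g,n})_\QQ$. This space has the basis $\lambda,\psi_1,\dots,\psi_n$ for $g\ge3$, and the basis $\psi_1,\dots,\psi_n$ for $g=2$, where $\lambda=0$ (see \cite{ac}).

\begin{lem}
The case $g\ge3$ does not occur.
\end{lem}

\begin{proof}
By \eqref{can} we have $Nr=13$. If $r=13$, then \eqref{cw} gives $N\ge a-1\ge25$, a contradiction. So $r=1$ and $N=13$. In particular $V$ is not quaternionic.

If $V$ is real, then $a=12$ and $\dim\cD(V)=78$. On the other hand $2g-2+n\le2a=24$, so that $3g-3+n\le36$. This contradicts \eqref{dim}.

If $V$ is complex, then $2g-2+n=a+b=13$. So $n>0$, and $a,b\ge g$ by \eqref{cw}. Equation \eqref{dim} becomes $(a-1)(b-1)=g$. This gives $(g-1)^2\le g$, which is false for $g\ge3$.
\end{proof}

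\begin{lem}
If $g=2$, then $n=0$.
\end{lem}

\begin{proof}
Suppose $n>0$ and put $k=\sum k(h_i)\ge n$. By \eqref{cw} we have $a+b=2r+k$ and $a,b\ge r+1$. Note that $k=n$ if $r=1$.

Let $V$ be complex. Then $ab=n+3\le a+b-2r+3$, and hence
$$
r^2\le(a-1)(b-1)\le4-2r .
$$
So $r=1$ and $\{a,b\}=\{2,3\}$. Now \eqref{can} gives $c(h_i)=2/5$. But $c(h_i)\le1/4$ for a representation of dimension 1.

Let $V$ be real. Then $a(a+1)/2=n+3\le2a-2r+3$, that is, $a(a-3)\le6-4r$. For $r\ge2$ this contradicts $a\ge3$. For $r=1$ equality holds, and $a(a-3)=2$ has no integral solution.

Let $V$ be quaternionic. Then $r$ and all $k(h_i)$ are even, so $a\ge n+2$. The equation $a(a-1)/2=n+3$ has no such solution: for $n=1$ it reads $a(a-1)=8$, and for $n\ge2$ its left hand side is too large.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By the two lemmas, $g=2$ and $n=0$. If $V$ is non-trivial, then $a=b=r$. So \eqref{dim} says that $r(r+1)/2$, $r(r-1)/2$ or $r^2$ equals 3, according as $V$ is real, quaternionic or complex. A quaternionic representation has even dimension. Hence $V$ is real of dimension 2, and Proposition \ref{iso} completes the proof.
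\end{proof}

\section{The volume of $\cN_d$}

Let $\cH_d\ra\cM_{0,6}$ be the \'etale cover parametrizing the tuples $(e_1,\dots,e_4,u,v)$ together with a pair $\{M,M^{-1}\}$ of line bundles of order $d$ on $E$. The system $\UU_M$ determines the partition of the six points and the pair $\{M,M^{-1}\}$. So $\cH_d\ra\cN_d$ has degree $4!\cdot2!=48$.

Let $\overline\cH_d$ be the normalization of $\oM_{0,6}$ in $\cH_d$. It is finitely covered by a space of admissible covers, and we consider the class
$$
\lambda_d:=c_1(A(\VV_M))
$$
on it. We take as volume form on $\fH_2$ the third power of the first Chern form of the Hodge bundle. The Hodge bundle of a family of stable curves is the canonical extension, whose Chern numbers are the integrals of the Chern forms of the Hodge metric \cite[Section 5]{ko}. Therefore $\vol(\cH_d)=\lambda_d^3$.

Let $\lambda_0$ be the pull-back to $\oM_{0,6}$ of the Hodge class of $\oM_2$. We have $\int_{\oM_2}\lambda^3=1/2880$ on the stack \cite{mu2}, and the map of stacks $\oM_{0,6}\dashrightarrow\oM_2$ counts with degree $2\cdot 6!$. Hence
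\begin{equation}\label{atwo}
\lambda_0^3=\frac12,\qquad\vol(\cA_2)=\frac1{1440}.
\end{equation}

Forgetting $u$ and $v$ gives a map $\oM_{0,6}\ra\oM_{0,4}$. Its fibre over the boundary point $(12|34)$ is $\Phi=B+B'$, where
$$
B=\Delta_{12}+\Delta_{34},\qquad B'=\Delta_{12u}+\Delta_{34u}.
$$

\begin{lem}\label{numbers}
We have $\lambda_0^2\Phi=1$, $\lambda_0^2B=0$, $\lambda_0B^2=-2$ and $B^3=-4$.
\end{lem}

\begin{proof}
The Hodge class of the elliptic curve branched at four points has degree $\frac12$ on $\oM_{0,4}$. So $\lambda_0$ has bidegree $(\frac12,\frac12)$ on $\Delta_{12u}\simeq\oM_{0,4}\times\oM_{0,4}$. This gives $\lambda_0^2B'=1$.

On $\Delta_{12}\simeq\oM_{0,5}$, the class $\lambda_0$ is half a fibre of the map which forgets the node. The normal bundle is $-\psi$, where $\psi$ is the cotangent class at the node. This class has degree 2 on the fibre, and $\psi^2=1$. Hence
$$
\lambda_0^2\Delta_{12}=0,\qquad\lambda_0\Delta_{12}^2=-1,\qquad\Delta_{12}^3=1.
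$$
The curve $\Delta_{12}\cap\Delta_{34}\simeq\oM_{0,4}$ is a component of a fibre, and $\psi$ has degree 1 on it. So $\lambda_0\Delta_{12}\Delta_{34}=0$ and $\Delta_{12}^2\Delta_{34}=-1$. The assertions follow by symmetry.
\end{proof}

\begin{thm}\label{volume}
The ratio $\vol(\cN_d)/\vol(\cA_2)$ is given by the formula of Theorem 2.
\end{thm}

\begin{proof}
The pair $\{M,M^{-1}\}$ does not involve $u$ and $v$. So $\overline\cH_d$ is the normalized base change of $\oM_{0,6}$ by a finite cover of $\oM_{0,4}$. We call the points of this cover over the boundary of $\oM_{0,4}$ {\it cusps}. Each cusp $\mathfrak c$ has a ramification index $w_{\mathfrak c}$ and an invariant $t_{\mathfrak c}\in[0,\frac12]$ as in \eqref{table}. Let $\Phi_{\mathfrak c}$ and $B_{\mathfrak c}$ be the parts lying over $\mathfrak c$ of the pull-backs of the corresponding divisors $\Phi$ and $B$.

Consider the direct sum of $\varepsilon$ and the system of order 2 defined by $X\ra\PP^1$. Its Hodge class is $\lambda_0$. It has the same local monodromies as $\VV_M$, and its monodromies at the nodes are given by \eqref{table} with $t=0$. Applying \eqref{grr} to both systems and subtracting, we get
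$$
\lambda_d=\lambda_0+\sum_{\mathfrak c}\big(t_{\mathfrak c}^2\,\Phi_{\mathfrak c}-t_{\mathfrak c}\,B_{\mathfrak c}\big).
$$
Divisors over different cusps are disjoint, and $\Phi_{\mathfrak c}$ is numerically trivial on every fibre. Near the fibre over $\mathfrak c$, the map to $\oM_{0,6}$ is finite of degree $w_{\mathfrak c}$. So Lemma \ref{numbers} gives
$$
\lambda_d^3=\frac12\deg(\cH_d/\cM_{0,6})+\sum_{\mathfrak c}w_{\mathfrak c}\,\phi(t_{\mathfrak c}),\qquad\phi(t):=4t^3-3t^2 .
$$

Identify the line bundles $M$ with the characters $\chi:H_1(E,\ZZ)\ra\RR/\ZZ$ of order $d$. Let $\gamma_1,\gamma_2,\gamma_3$ be vanishing cycles for the three boundary points of $\oM_{0,4}$, and let $\|\cdot\|$ denote the distance to the nearest integer. Since $\chi$ and $-\chi$ give the same point of $\cH_d$, the last formula becomes
\begin{equation}\label{sum}
2\lambda_d^3=\sum_{\chi}\Big(\frac12+\sum_{i=1}^3\phi(\|\chi(\gamma_i)\|)\Big).
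\end{equation}
Let $S(e)$ be the same sum, taken over all $\chi$ with $e\chi=0$. The $\gamma_i$ are primitive, so $\chi(\gamma_i)$ then takes each value $j/e$ exactly $e$ times. The formulas for sums of squares and cubes give
$$
\sum_{j=0}^{e-1}\phi(\|j/e\|)=-\frac e8+\frac{\epsilon(e)}{8e^3}.
$$
Hence
$$
S(e)=\frac{e^2}2+3e\Big(-\frac e8+\frac{\epsilon(e)}{8e^3}\Big)=\frac18\Big(e^2+\frac{3\,\epsilon(e)}{e^2}\Big).
$$
By M\"obius inversion, \eqref{sum} equals $\sum_{e\mid d}\mu(d/e)S(e)$. Finally, \eqref{atwo} gives
$$
\frac{\vol(\cN_d)}{\vol(\cA_2)}=\frac{1440}{48}\,\lambda_d^3=15\sum_{e\mid d}\mu(d/e)S(e).\qedhere
$$
\end{proof}

\section{The monodromy group}

Let $\Gamma\subset\Sp_4(\RR)$ be the monodromy group of $W(\UU_M)$ on the stack of covers. The following proposition completes the proof of Theorem 2.

\begin{prop}
The group $\Gamma$ is discrete for $d=3,4,6$, and dense for all other $d\ge3$.
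\end{prop}

\begin{proof}
For $d=3,4,6$ the representation of $D_d$ is defined over $\QQ$, so $\Gamma$ preserves a lattice. Suppose that $d$ is different from these values. Then there is an integer $j$ prime to $d$ with $1<j<d/2$.

Fix the $e_i$, put $v=\infty$ and let $u$ vary. By \eqref{down}, the resulting local system on the $u$-line is the middle convolution of $\pi_*\LL_M$ with parameter $-1$. It is irreducible, because $\pi_*\LL_M$ is \cite{ka,dr}. For a standard system of loops, write the monodromies of $\pi_*\LL_M$ as $x\mapsto x-(x,r_i)r_i$ with $(r_i,r_i)=2$. By the formulas of Dettweiler and Reiter \cite{dr}, the convolution has coordinates $y_1,\dots,y_4$ in which the $i$-th generator $T_i$ changes only $y_i$, by
$$
y_i\mapsto y_i+\sum_{l<i}(r_l,r_i)y_l-\sum_{l>i}(r_l,r_i)y_l .
$$
Up to sign, the $T_i$ belong to $\Gamma$. They are transvections generating an irreducible group. So $\Gamma$ is Zariski dense in $\Sp_4$ by \cite[Lemme 5.11]{de}.

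In a suitable basis of $H_1(E,\ZZ)$, the character $\chi$ of $M$ has the values $1/d$ and $0$. So it has the value $j/d$ on the primitive class $(j,1)$. Every primitive class is a lift of a simple loop around two of the $e_i$. Hence we can choose the system of loops so that
$$
\beta:=(r_1,r_2)=2\cos(\pi j/d).
$$
Then $T_1$ and $T_2$ act on the plane $y_3=y_4=0$ by
$$
\begin{pmatrix}1&-\beta\\0&1\end{pmatrix}\qquad\mbox{and}\qquad\begin{pmatrix}1&0\\ \beta&1\end{pmatrix}.
$$
Since $\beta\neq0$, their common fixed space is a complement of this plane. The two matrices generate a subgroup of finite index in the Hecke group with parameter $\beta$. For $0<\beta<2$ the Hecke group is discrete only if $\beta=2\cos(\pi/l)$ for an integer $l$ \cite{he}. So $\Gamma$ is not discrete.

The Lie algebra of the closure of $\Gamma$ is therefore non-zero. It is normalized by a Zariski dense subgroup, so it is an ideal of the simple Lie algebra $\mathfrak{sp}_4(\RR)$. Hence $\Gamma$ is dense.
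\end{proof}

\section{Finiteness of the Prym map}

From now on $d\ge3$ is odd. By Section 3, a cover $f:Y\ra X$ in $\cR_d$ is given by a double cover $\pi:E\ra\PP^1$, a pair $\{u,v\}$ and a cyclic subgroup $C\subset\Pic^0(E)$ of order $d$. So $\cR_d$ is fibred over the modular curve $Y_0(d)$, with irreducible fibres, and it is irreducible of dimension 3. The cover $f$ does not factor through a non-trivial cyclic cover of $X$. Hence $f^*:JX\ra JY$ is injective, and the polarization of $P(f)$ has type $\delta$.

The permutation representation of $D_d$ of degree $d$ is the orthogonal sum of the trivial representation and the $(d-1)/2$ irreducible representations of dimension 2. With \eqref{down}, this gives an orthogonal decomposition of variations of Hodge structure
\begin{equation}\label{decomp}
H^1(P(f),\CC)=\bigoplus_{M\in(C\setminus0)/\pm1}W(\VV_M).
\end{equation}
By Proposition \ref{iso}, the differential of $Pr$ is injective at every point of $\cR_d$.

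Let $\overline\cR_d$ be the normalization of $\oM_2$ in $\cR_d$, that is, the compactification by admissible covers. The decomposition \eqref{decomp} also holds at its boundary points.

\begin{thm}
The Prym map extends to a finite morphism $\widetilde\cR_d\ra\cA_{d-1}^\delta$.
\end{thm}

\begin{proof}
Properness follows from the argument of Beauville \cite[Section 6]{b}, which is also used in \cite{lo2}. The groups $(\Ker\Nm)^0$ form a semi-abelian scheme over the smooth proper stack of admissible covers. The polarization extends over the open set where the fibres are abelian varieties, and this defines $Pr$ on $\widetilde\cR_d$. A semi-abelian scheme over a discrete valuation ring with abelian generic fibre is the identity component of the N\'eron model. So it is abelian if the generic fibre has good reduction. By the valuative criterion, $Pr$ is proper.

It remains to show that the fibres are finite. We pass to the finite cover of $\overline\cR_d$ given by admissible covers of stable 6-pointed rational curves $T$, and stratify it by the topological type of $T$. Fix a generator $M$ of $C$. It suffices to show that the period map of $W(\VV_M)$ is an immersion on each stratum lying over $\widetilde\cR_d$.

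We first determine these strata, using \eqref{toric} and \eqref{table}. The system $\VV_M$ has no invariants on a component containing $u$ or $v$. It also has none on a component containing three of the $e_i$, since three of the reflections generate the dihedral group. Hence \eqref{toric} is positive at the general points over $\Delta_{iu}$, $\Delta_{iv}$, $\Delta_{iuv}$ and $\Delta_{uv}$. At a general point over $\Delta_{ij}$ with $t=0$, it equals $2-1=1$. The rank of the toric part can only increase under specialization. So none of these divisors meets the preimage of $\widetilde\cR_d$.

Since $d$ is odd, we never have $t=\frac12$. It follows that on the remaining strata the monodromy at every node is a non-trivial rotation. Moreover, after renumbering, every node separates $e_1,e_2$ from $e_3,e_4$. So $T$ is a chain, and a component $T'$ with at least four special points is of one of the following types:
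\begin{enumerate}
\item $T'$ contains one node, two of the $e_i$, and $l$ of the points $u,v$, where $l=1$ or $2$;
\item $T'$ contains two nodes and both points $u,v$. In this case put $l=1$.
\end{enumerate}
The stratum is locally the product of the moduli spaces of these pointed components, and $W(\VV_M)$ is the direct sum of their contributions. So we have to show that \eqref{mult} is surjective for each $T'$.

In case (1), let $T''\ra T'$ be the double cover branched at the two points $e_i$. Then $\VV_M$ is the direct image of a system $\LL$ of rank 1 on $T''$. In case (2), put $T''=T'$; then $\VV_M=\LL\oplus\LL^\vee$. In both cases $T''$ is rational. Choose a coordinate $z$ on it for which the points over the nodes are $0$ and $\infty$. The system $\LL$ has monodromies $e^{\pm2\pi i\theta}$ at these points, with $0<\theta<1$, and monodromy $-1$ at the zeros of a polynomial $K$ of degree $2l$. The square integrable forms with values in $\LL$ and $\LL^\vee$ are
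$$
\frac{z^{\theta-1}J(z)\,dz}{\sqrt{K(z)}}\qquad\mbox{and}\qquad\frac{z^{-\theta}J(z)\,dz}{\sqrt{K(z)}},\qquad\deg J\le l-1 .
$$
Their products span the space of differentials $J(z)\,dz^2/zK(z)$ with $\deg J\le2l-2$. This is the full space of quadratic differentials with at most simple poles at $0$, $\infty$ and the zeros of $K$. This settles case (2). In case (1), the space contains the pull-back of every quadratic differential on $T'$ with at most simple poles at the special points. Taking the trace shows that \eqref{mult} is surjective.
\end{proof}

\begin{rem}
For $d=3$ we have $\cR_3=\cN_3$ and $\cA_2^\delta=\cA_2$. So $Pr$ is finite and surjective, and its degree is 10 by Theorem \ref{volume}. This is the main result of \cite{lo2}.
\end{rem}

\section{The Prym map is birational}

In this section $d\ge5$ is odd and $l=(d-1)/2$. We complete the proof of Theorem 3.

Let $E$ be an elliptic curve, $C\subset E$ a cyclic subgroup of order $d$, and $\pi:E\ra E/\pm1=\PP^1$ the quotient map. We associate to $(E,C)$ the configuration
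$$
\kappa(E,C):=\big(\PP^1;\ \pi(E[2]\setminus0),\ \pi(C\setminus0)\big).
$$
It consists of a set of 3 points and a set of $l$ points. The point $\pi(0)$ is not part of it.

\begin{lem}\label{modular}
The map $\kappa:X_0(d)\ra\oM_{0,3+l}/(S_3\times S_l)$ is birational onto its image. For general $(E,C)$, the configuration $\kappa(E,C)$ has no non-trivial automorphism.
\end{lem}

\begin{proof}
Near a cusp write $E=\CC^*/\mathsf q^\ZZ$. The points of $C$ have the form $\zeta\mathsf q^{j/d}$ with $\zeta$ a root of unity. The points of order 2 are $-1$ and $\pm\mathsf q^{1/2}$. Up to inversion, each of these points has absolute value $|\mathsf q|^s$ for a unique $s\in[0,\frac12]$, which we call its level. The annulus between two consecutive levels has modulus tending to infinity. So it gives a node of the stable limit, provided that there are at least two marked points on each side of it.

Suppose $C$ is not the group of $d$-th roots of unity. Let $d'>1$ be the order of $C/(C\cap S^1)$. If $d'<d$, then $C\setminus0$ has points of levels $0$ and $1/d'$. If $d'=d$, it has points of levels $1/d$ and $2/d$. All these levels are smaller than $\frac12$. In both cases the limit has at least two nodes.

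Now consider the cusp $\infty$, where $C$ is the group of $d$-th roots of unity and $\mathsf q$ is a local parameter of $X_0(d)$. Use the coordinate
$$
\wp(z)=\sum_{j\in\ZZ}\frac{\mathsf q^jz}{(1-\mathsf q^jz)^2}
$$
on $E/\pm1$. We have $\wp(\pm\mathsf q^{1/2})=\pm2\mathsf q^{1/2}+O(\mathsf q)$. At the other marked points, $\wp(z)$ tends to the distinct non-zero values $(z+z^{-1}-2)^{-1}$. So the limit has exactly one node. Hence $\infty$ is the only point of $X_0(d)$ over $\kappa(\infty)$.

In the coordinate $z+z^{-1}$, the larger component of the limit carries the node at infinity, the point $-2$ of the first set, and the points $2\cos(2\pi j/d)$ of the second set. An automorphism of this configuration is a homothety with centre $-2$ which permutes a finite set of real numbers greater than $-2$. So it is the identity. Thus the stabilizer of the limit in $S_3\times S_l$ is generated by the transposition of $\pm\mathsf q^{1/2}$.

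Normalize three of the other $l+1\ge3$ marked points. The square of the difference of the two colliding points is then a local function on the quotient, and its pull-back to $X_0(d)$ has a simple zero at $\infty$. So $\kappa$ is an immersion at the only point over $\kappa(\infty)$. This proves the first assertion.

An automorphism of a nearby smooth configuration induces an element of the stabilizer of the limit. So it fixes at least three points of $\PP^1$, and it is the identity.
\end{proof}

\begin{thm}
For odd $d\ge5$, the Prym map $Pr:\cR_d\ra\cA_{d-1}^\delta$ is birational onto its image.
\end{thm}

\begin{proof}
Let $f$ and $f'$ be two covers over a general point of the image. We mark the objects belonging to $f'$ with a prime. The preimage in $\fH_{d-1}$ of the closure of $Pr(\cR_d)$ is smooth of dimension 3 at the corresponding points. The period maps embed the local deformation spaces of $f$ and $f'$ into it. So there is an isomorphism $\Psi$ between these deformation spaces which identifies the two polarized variations of Hodge structure.

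The derivative of the period map assigns to each tangent vector at $f$ a quadratic form on $H^0(P(f),\Omega^1)$. The tangent vectors for which this form is degenerate form a curve in the projectivized tangent space. By \eqref{decomp}, the form is the orthogonal sum of the binary forms on the spaces $A(\VV_M)$. By Proposition \ref{iso}, the form on $A(\VV_M)$ is degenerate exactly along the conic dual to $Q_M$. So these dual conics are the irreducible components of the curve. Consequently the projectivity
$$
\Lambda:\Sym^2\PP^1\ra\Sym^2\PP^1
$$
induced by $\Psi$ on the cotangent spaces maps the set of conics $Q_M$, $M\in C\setminus0$, onto the set of conics $Q_{M'}$, $M'\in C'\setminus0$.

By Lemma \ref{tangent}, there are $l\ge2$ different conics $Q_M$, and all of them are tangent to $\ell_1,\dots,\ell_4$. Two different smooth conics have at most four common tangents. So we can number the points $e_i'$ in such a way that $\Lambda(\ell_i)=\ell_i'$.

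Identify $\ell_1$ and $\ell_1'$ with $\PP^1$ by $e_1+x\mapsto x$ and $e_1'+x\mapsto x$. Take the points over $e_1$ and $e_1'$ as the origins of $E$ and $E'$. The restriction of $\Lambda$ to $\ell_1$ is a M\"obius transformation $\rho$. It respects the intersection points with the other three lines, and the points of contact with the conics. By Lemma \ref{tangent} this means
$$
\rho(e_i)=e_i'\quad(i=2,3,4),\qquad\rho(\pi(C\setminus0))=\pi'(C'\setminus0).
$$
So $\rho$ is an isomorphism $\kappa(E,C)\ra\kappa(E',C')$. Since $(E,C)$ is general, Lemma \ref{modular} shows that $\rho$ is induced by an isomorphism $(E,C)\ra(E',C')$. In particular $\rho(e_1)=e_1'$. Thus $\Lambda$ and $\Sym^2\rho$ both map $\ell_i$ to $\ell_i'$ for all $i$. These lines are in general position, so $\Lambda=\Sym^2\rho$.

It remains to recover $u$ and $v$. The argument above applies to all covers near $f$. So $\Psi$ preserves the function $j(E)$, and $\Lambda$ maps the class of its differential at $f$ to the class of its differential at $f'$. The function $j(E)$ depends only on $e_1,\dots,e_4$. Hence its differential is a non-zero multiple of the quadratic differential
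$$
\frac{dx^2}{F(x)}=q(x)\,\frac{dx^2}{y^2},
$$
which corresponds to the point $u+v$ of $\Sym^2\PP^1$. Therefore $\rho\{u,v\}=\{u',v'\}$. So $\rho$ identifies all the data defining $f$ and $f'$, and the two covers are isomorphic.
\end{proof}

\end{document}
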